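# A short proof of the Hind–Kerman nonsqueezing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hind and Kerman proved that if $R<\sqrt3$ and $S$ is large, then $B^2(1)\times B^{2n-2}(S)$ does not embed symplectically in $B^4(R)\times\mathbb R^{2n-4}$. We give a short proof of this theorem, and of its stronger form for ellipsoids in $\mathbb{CP}^2\times\mathbb R^{2n-4}$. Like Gromov's proof of nonsqueezing, it uses only closed holomorphic spheres in one closed manifold. It consists of an area inequality, a Vandermonde computation, and one deformation of the almost complex structure.

## 1. Introduction

Let $n\ge3$ and write $z=(z_1,z')\in\mathbb C\times\mathbb C^{n-1}$. Let $B^{2k}(R)$ be the closed ball of radius $R$, and let $\mathbb{CP}^2(R)$ be the projective plane with the Fubini–Study form for which lines have area $\pi R^2$. Put
$$E(1,S,\dots,S)=\{\,|z_1|^2+|z'|^2/S^2\le1\,\}.$$

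**Theorem 1** (Hind–Kerman [HK1, Theorems 1.1 and 1.2]). *Let $0<R<\sqrt3$. For all sufficiently large $S$ there is no symplectic embedding*

*(a) of $E(1,S,\dots,S)$ into $\mathbb{CP}^2(R)\times\mathbb R^{2n-4}$, or*

*(b) of $B^2(1)\times B^{2n-2}(S)$ into $B^4(R)\times\mathbb R^{2n-4}$.*

We prove the following quantitative form.

**Theorem 2.** *Let $d\ge1$ be an integer and let $S^2\ge3d-1$. If $E(1,S,\dots,S)$ embeds symplectically in $\mathbb{CP}^2(R)\times\mathbb R^{2n-4}$, then $R^2\ge3-1/d$.*

Part (a) of Theorem 1 follows by taking $d>1/(3-R^2)$. Part (b) follows from (a), because $E(1,S,\dots,S)\subset B^2(1)\times B^{2n-2}(S)$ and $B^4(R)$ embeds in $\mathbb{CP}^2(R')$ for $R<R'<\sqrt3$.

### Previous work

Hind and Kerman [HK1], with the correction [HK2], construct holomorphic planes of high degree in the completed complement of a four-dimensional ellipsoid. They carry these planes to higher dimensions using the compactness theorem of symplectic field theory (SFT). McDuff [M] obtained the bound $3-1/d$ for every $d$ using embedded contact homology and obstruction bundle gluing. Hind's embeddings [H] show that this bound is optimal when $S^2=3d-1$.

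The obstruction was later recast in terms of the local tangency constraints of Cieliebak and Mohnke [CM], by Siegel [S1] and by McDuff and Siegel [MS1, MS2, MS3]. McDuff and Siegel then solved the stabilized embedding problem into the ball for all four-dimensional ellipsoids [MS4]; see the survey [S2]. Faisal [Fa] treats higher-dimensional balls using neck stretching and superpotentials of Lagrangian tori.

The simplest previous route to Theorem 1 that I know is that of [MS1, MS3]. It has five steps.

1. The count of closed spheres with a local tangency constraint is deformation invariant.
2. In $\mathbb{CP}^2$ this count is positive, by an existence result and four-dimensional automatic transversality.
3. It equals a count of planes asymptotic to a Reeb orbit on a thin ellipsoid.
4. The count of planes is deformation invariant, by SFT compactness and index estimates for buildings.
5. The count of planes survives stabilization.

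The route through the capacities of [MS2] also passes through punctured curves.

### What is new

The theorems are known, and the contribution is the proof. It keeps only a special case of step 1, which is proved in full in §5. Two elementary arguments replace the other four steps.

* **A direct area inequality (§3) replaces steps 3 and 4.** A closed sphere with contact order $m$ to $\{z_1=0\}$ at the centre of $E(1,\sqrt m,\dots,\sqrt m)$ has area at least $\pi m$. This follows from Stokes' theorem.
* **An explicit model (§4) replaces steps 2 and 5.** We impose tangency to the transcendental hypersurface $\log w_0+\zeta\log w_1+\zeta^2\log w_2=0$, where $\zeta=e^{2\pi i/3}$. For the standard complex structure, the constraint then becomes a system of power sum equations. Its transversality, in every dimension, reduces to the invertibility of a Vandermonde matrix.

No punctured curves, Reeb orbits, buildings, gluing analysis or automatic transversality are used. No result of the papers above is assumed.

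Several ingredients are borrowed. The idea that tangency forces area underlies [S1, MS2]. Our inequality is a weighted form of Lelong's inequality, and its auxiliary function is an instance of Kiselman's minimum principle [K]. The flat surface in Lemma 6 is the residual polygon construction of Gendron and Tahar [GT, §3.1]. Section 5 adapts arguments of [CM, §§6–7] and [MS1, §2], and treats the cokernel in the manner of Oh and Zhu [OZ].

## 2. Setting

Let $X=\mathbb{CP}^2(R)\times T$, where $T=\mathbb C^{n-2}/\Lambda$ is a flat torus, and let $\omega$ be the product form. Since $\pi_2(T)=0$, a sphere in $X$ whose projection to $\mathbb{CP}^2$ has degree $e$ has area $\pi R^2e$ and Chern number $3e$.

All almost complex structures are smooth and $\omega$-tame. A *$J$-sphere* is a nonconstant $J$-holomorphic map from $S^2=\mathbb C\cup\{\infty\}$ to $X$. We write $t$ for the coordinate on $S^2$.

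Fix $p\in X$. A *pair* $(J,\chi)$ consists of an almost complex structure $J$ on $X$ and a $J$-holomorphic chart $\chi$ from a neighbourhood of $p$ to $\mathbb C^n$, with $\chi(p)=0$. Write $f$ for the first coordinate of $\chi$. The *contact order* of a $J$-sphere $u$ at a point $y\in u^{-1}(p)$ is $\operatorname{ord}_y(f\circ u)\in\{1,2,\dots,\infty\}$.

Fix $d\ge1$ and put
$$m_e=3e\quad(1\le e<d),\qquad m_d=3d-1 .$$
Thus $(3-1/d)\,e\le m_e\le3d-1$ for all $1\le e\le d$.

**Proposition 3.** *For every pair $(J,\chi)$ there is a $J$-sphere $u$ of some degree $e\le d$ with $u(0)=p$ and contact order at least $m_e$ at $0$.*

For a map $u$ of degree $e$ with $u(0)$ near $p$, put
$$\ell(u)=\Big(\chi(u(0)),\ \partial_t(f\circ u)(0),\ \dots,\ \partial_t^{\,m_e-1}(f\circ u)(0)\Big)\in\mathbb C^{n+m_e-1}.$$
The condition in Proposition 3 is $\ell(u)=0$.

Besides the Sard–Smale theorem, we use the following textbook facts.

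**(F1) Simple spheres** [McS, §§2.4, 2.5, 6.1]. A $J$-sphere has finite fibres and factors as $v\circ g$, where $g$ is a rational map and $v$ is simple. The injective points of a simple sphere $v$, meaning those $y$ with $dv(y)\ne0$ and $v^{-1}(v(y))=\{y\}$, are dense. Simplicity is an open condition, and the Möbius group acts freely and properly on simple spheres.

**(F2) Linear theory** [McS, §§2.3, 3.1–3.3]. The linearized Cauchy–Riemann operator $D_u$ at a sphere of degree $e$ is Fredholm of index $2n+6e$. A distributional solution of $D_u^*\eta=0$ on a connected open set is smooth, and it is zero if it vanishes on a nonempty open subset.

For a path $(J_s)_{0\le s\le1}$, the space of all $(s,u)$ with $u$ a simple $J_s$-sphere is a naturally oriented manifold wherever it is cut out transversally. If $J_0$ is integrable and $D_u$ is onto, then the boundary of this manifold near $(0,u)$ is a complex manifold. Up to a universal sign, its boundary orientation is the complex one.

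**(F3) Gromov compactness** [G, §1.5], [McS, Chapter 5]. Let $J_\nu\to J$ smoothly, and let $u_\nu$ be $J_\nu$-spheres of degree $d$. After passing to a subsequence, there are a tree of spheres $\Sigma$, a $J$-holomorphic map $u:\Sigma\to X$ of total degree $d$, and continuous maps $\sigma_\nu:S^2\to\Sigma$ such that
$$\sup\operatorname{dist}(u_\nu,\,u\circ\sigma_\nu)\to0 .$$
Each $\sigma_\nu$ collapses one circle to each node and is an orientation-preserving homeomorphism elsewhere. If $u$ has only one nonconstant component, then $u_\nu$ converges smoothly to that component after Möbius reparametrization.

## 3. Tangency forces area

For an integer $m\ge1$ let
$$E_m=E(1,\sqrt m,\dots,\sqrt m)=\{\,m|z_1|^2+|z'|^2\le m\,\}.$$
Normalize $d^c$ so that $dd^c|z|^2=\omega_0$ is the standard symplectic form. Then $dd^c\log|t|^2=\pi\delta_0$.

**Lemma 4.** *Let $\phi$ embed a neighbourhood of $E_m$ symplectically in $X$, with $\phi(0)=p$. Suppose that $J=\phi_*i$ on $\phi(E_m)$, and take $\chi=\phi^{-1}$. Then every $J$-sphere $u$ with $u(0)=p$ and contact order at least $m$ at $0$ has area at least $\pi m$.*

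*Proof.* For $z\ne0$ define
$$\psi(z)=\min_{\tau\in\mathbb R}\big(e^{-m\tau}|z_1|^2+e^{-\tau}|z'|^2+m\tau\big),$$
and put $\psi(0)=-\infty$. (For $m=1$ this is $1+\log|z|^2$, and what follows is the usual proof of Lelong's inequality.) The minimum is unique and nondegenerate, so $\psi$ is smooth away from $0$. It has two further properties.

* *$\psi$ is plurisubharmonic.* The function $e^{x-m\tau}+e^{y-\tau}+m\tau$ is convex in $(x,y,\tau)$, so its minimum over $\tau$ is a convex function $F(x,y)$. This function is nondecreasing in each variable, and $\psi=F(\log|z_1|^2,\log|z'|^2)$.
* *$d\psi=d|z|^2$ at every point of $\partial E_m$.* Taking $\tau=0$ gives $\psi\le|z|^2$ everywhere. On $\partial E_m$ the $\tau$-derivative vanishes at $\tau=0$, so equality holds there.

By Sard's theorem there are $\rho<1$ arbitrarily close to $1$ for which $u$ is transverse to $\phi(\rho\,\partial E_m)$. Put $\Omega=u^{-1}(\phi(\rho E_m))$ and
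$$v=\rho^{-1}\,\phi^{-1}\circ u:(\Omega,\partial\Omega)\to(E_m,\partial E_m).$$
The map $v$ is holomorphic and has finitely many zeros. Near $t=0$ its first coordinate is $O(t^m)$ and its other coordinates are $O(t)$. Taking $\tau=\log|t|^2$ gives
$$\psi(v(t))\le m\log|t|^2+O(1).$$
So the positive measure $dd^c(\psi\circ v)$ has mass at least $\pi m$ at $0$. By Stokes' theorem,
$$\int_\Omega v^*\omega_0=\int_{\partial\Omega}d^c|v|^2=\int_{\partial\Omega}d^c(\psi\circ v)=\int_\Omega dd^c(\psi\circ v)\ge\pi m .$$
Since $u^*\omega\ge0$ everywhere, $u$ has area at least $\rho^2\pi m$. Let $\rho\to1$. ∎

**Proof of Theorem 2, assuming Proposition 3.** By shrinking the ellipsoid slightly and rescaling, we may assume that the embedding $\phi$ is defined on a compact neighbourhood of $E_{3d-1}$. This changes $R$ by an arbitrarily small amount. For a sufficiently coarse lattice $\Lambda$, the map $\phi$ descends to an embedding into $X$.

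Put $p=\phi(0)$ and $\chi=\phi^{-1}$, and choose $J$ equal to $\phi_*i$ on $\phi(E_{3d-1})$. Proposition 3 gives a $J$-sphere of degree $e\le d$ with contact order at least $m_e$. Since $E_{m_e}\subset E_{3d-1}$, Lemma 4 gives
$$\pi R^2e\ \ge\ \pi m_e\ \ge\ \pi(3-1/d)\,e .\qquad∎$$

## 4. The model pair

Let $J_0$ be the standard complex structure on $X$. Choose homogeneous coordinates $[w_0:w_1:w_2]$ in which $p$ projects to $[1:1:1]$. Let $\zeta=e^{2\pi i/3}$, and near $p$ define
$$f_0=\log w_0+\zeta\log w_1+\zeta^2\log w_2:=\zeta\log\frac{w_1}{w_0}+\zeta^2\log\frac{w_2}{w_0}.$$
Then $f_0(p)=0$ and $df_0(p)\ne0$, so $f_0$ is the first coordinate of a holomorphic chart $\chi_0$ centred at $p$. In this section, contact orders and $\ell$ refer to the pair $(J_0,\chi_0)$.

**Lemma 5.** *Let $u$ be a $J_0$-sphere of degree $e$ with $u(0)=p$.*

*(a) Its contact order at $0$ is at most $3e-1$.*

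*(b) Suppose that $e=d$ and the contact order is $3d-1$. Then $u$ is simple, $D_u$ is onto, and $\ell$ is a submersion at $u$ on the complex manifold of $J_0$-spheres of degree $d$.*

*Proof.* The sphere $u$ is constant in the torus factor. In the other factor it has the form
$$[P_0:P_1:P_2],\qquad P_a(t)=\prod_{j=1}^e(1-x_{aj}t),\qquad x_{aj}\in\mathbb C .$$
The $P_a$ have no common zero, and at least one of them has degree $e$. Hence no number occurs in all three lists $(x_{0j})$, $(x_{1j})$, $(x_{2j})$. Expanding the logarithms gives
$$f_0(u(t))=-\sum_{r\ge1}\frac{q_r}{r}\,t^r,\qquad q_r=\sum_{a,j}\zeta^a x_{aj}^{\,r}. \tag{1}$$
The same formula with $r=0$ gives $q_0=e(1+\zeta+\zeta^2)=0$.

(a) Let $y_1,\dots,y_N$ be the distinct values among the $x_{aj}$, so that $N\le3e$. Then
$$q_r=\sum_{i=1}^N b_i\,y_i^{\,r},\qquad b_i=n_{i0}+n_{i1}\zeta+n_{i2}\zeta^2,$$
where $n_{ia}$ is the multiplicity of $y_i$ in the list $(x_{aj})$. A weight $b_i$ vanishes only if $n_{i0}=n_{i1}=n_{i2}$. One of these integers is zero and another is positive, so $b_i\ne0$.

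The Vandermonde matrix $(y_i^{\,r})_{0\le r<N}$ is invertible, so $q_0,\dots,q_{N-1}$ do not all vanish. Since $q_0=0$, the contact order is at most $N-1\le3e-1$.

(b) By (a), a sphere of degree $d$ that is a $k$-fold cover has contact order at most $k(3d/k-1)=3d-k$. So $u$ is simple.

Since $X$ is homogeneous, $u^*TX$ is generated by holomorphic sections. It is therefore a sum of line bundles of nonnegative degree, and $D_u=\bar\partial$ is onto.

The proof of (a) shows that $N=3d$, so all the $x_{aj}$ are distinct. Varying them keeps $u(0)=p$. The Jacobian of $(q_r/r)_{1\le r\le3d-2}$ with respect to them is $(\zeta^ax_{aj}^{\,r-1})$, which has rank $3d-2$, again by Vandermonde. By (1), these variations move the last $3d-2$ components of $\ell$ in every direction while fixing the first $n$. Automorphisms of $X$ move $u(0)$ in every direction. Hence $d\ell$ is onto. ∎

**Lemma 6.** *There is a $J_0$-sphere $u$ of degree $d$ with $u(0)=p$ and contact order $3d-1$ at $0$.*

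*Proof.* We construct the meromorphic form $d(f_0\circ u)$ from a flat surface.

In the plane with complex coordinate $w$, take the equilateral triangle with vertices $0$, $d$, $d+d\zeta$. Divide its boundary into $3d$ unit segments $[b,b+\lambda]$, oriented counterclockwise. Each direction $\lambda\in\{1,\zeta,\zeta^2\}$ occurs $d$ times. To each segment attach the outward half-strip
$$\{\,b+\lambda(x-iy):0\le x\le1,\ y\ge0\,\},$$
and glue its two infinite sides by the translation $w\mapsto w+\lambda$. Close the resulting cylinder with a point at infinity, using the local coordinate $h=\exp(-2\pi i(w-b)/\lambda)$.

The gluing identifies each division point with the next, so they all become one point $o$. A small loop around $o$ passes alternately through the corners of the triangle, regarded as a $3d$-gon, and through the $3d$ cylinders. The total angle at $o$ is
$$(3d-2)\pi+3d\pi=2\pi(3d-1).$$
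So a $(3d-1)$-th root of $\int_o dw$ is a local coordinate at $o$.

We obtain a compact connected Riemann surface with a meromorphic form $\theta=-2\pi i\,dw$. Its only zero is $o$, of order $3d-2$. Its poles are the $3d$ points at infinity, where $\theta=\lambda\,dh/h$. The divisor of $\theta$ has degree $-2$, so the surface is a sphere.

Choose a coordinate $t$ on this sphere with $t(o)=0$ and with no pole at $t=\infty$. Let $P_a$ be the polynomial of degree $d$ with $P_a(0)=1$ whose zeros are the poles of residue $\zeta^a$. Then
$$\theta=\sum_{a=0}^2\zeta^a\,\frac{dP_a}{P_a},$$
because the difference is a holomorphic form on the sphere. The $P_a$ have no common zero, so $[P_0:P_1:P_2]$ defines a sphere $u$ of degree $d$ with $u(0)=p$. Near $0$ we have $d(f_0\circ u)=\theta$, so the contact order is $3d-1$. ∎

## 5. Proof of Proposition 3

Suppose that the proposition fails for a pair $(J_1,\chi_1)$. We deform the model pair to this one and obtain a contradiction.

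### Step 1. A path of pairs

Consider the real linear isomorphisms $A:T_pX\to\mathbb C^n$ for which $A^*i$ is tame. They form a connected open set, because this set fibres over the contractible space of tame complex structures on $T_pX$ with fibre $GL_n(\mathbb C)$. Join $A_0=d\chi_0(p)$ to $A_1=d\chi_1(p)$ by a smooth path $A_s$ in this set, and put
$$\chi_s=A_s\big((1-s)A_0^{-1}\chi_0+sA_1^{-1}\chi_1\big).$$
Then $d\chi_s(p)=A_s$. So on a fixed neighbourhood of $p$, every $\chi_s$ is a chart and $\chi_s^*i$ is tame.

Tame structures are the sections of a bundle with contractible fibres. Hence there is a smooth path $J_s$ from $J_0$ to $J_1$ with $J_s=\chi_s^*i$ near the closure of a small open ball $U$ around $p$. Write $f_s$ and $\ell_s$ for the maps attached to $(J_s,\chi_s)$. For $1\le e\le d$ define
$$Z_e=\{(s,u): u\text{ is a simple }J_s\text{-sphere of degree }e,\ u(0)\in U,\ \ell_s(u)=0\}.$$

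By assumption, no $Z_e$ has a point with $s=1$. By Lemma 5(a), $Z_e$ has no point with $s=0$ when $e<d$. By Lemmas 5(b) and 6, $Z_d$ does have a point with $s=0$.

### Step 2. Transversality

*After a perturbation of the path $J_s$ over $O=(0,1)\times(X\setminus\overline U)$, each $Z_e$ is cut out transversally and has dimension $3+2(3e-m_e)$.*

Work with maps of Sobolev class $W^{3d,4}$, on which $\ell_s$ is smooth. The set $Z_e$ is open in the zero set of the Fredholm section $(s,u)\mapsto(\bar\partial_{J_s}u,\ \ell_s(u))$. The index of this section is
$$1+(2n+6e)-2(n+m_e-1)=3+2(3e-m_e).$$
At $s=0$ transversality holds without varying $s$, by Lemma 5(b). At $s=1$ there is nothing to check.

For $0<s<1$, let the path vary in a separable Banach manifold of smooth paths that agree with it outside $O$. Floer's standard construction [Fl, §5] provides one for which every variation compactly supported in $O$ is a uniform limit of tangent vectors. By the Sard–Smale theorem, it suffices to show that the linearization
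$$(\xi,Y)\longmapsto\big(D_u\xi+\tfrac12\,Y(u)\circ du\circ i,\ \ d\ell_s(\xi)\big)$$
is onto at every $(s,u)\in Z_e$, for every such path. Here $Y$ is the variation of $J_s$. It is a field of $J_s$-antilinear endomorphisms vanishing on $U$.

The image is closed because $D_u$ is Fredholm. Suppose that $(\eta,\mu)$ annihilates it, where $\eta$ is a distribution and $\mu$ is a real linear form on $\mathbb C^{n+m_e-1}$. This means that
$$\eta(D_u\xi)+\mu(d\ell_s(\xi))=0\quad\text{for all }\xi, \tag{2}$$
$$\eta(Y(u)\circ du\circ i)=0\quad\text{for all }Y. \tag{3}$$

By (2), $D_u^*\eta=0$ on $S^2\setminus\{0\}$, so $\eta$ is smooth there. By approximation, (3) then holds for every $Y$ compactly supported in $X\setminus\overline U$. The open set $V=u^{-1}(X\setminus\overline U)$ is nonempty, since $u$ is not null-homotopic.

Suppose that $\eta(y)\ne0$ at an injective point $y\in V$. Choose $Y$ so that $Y(u)\circ du\circ i$ pairs positively with $\eta$ at $y$, and cut it off close to $u(y)$. This contradicts (3). Hence $\eta=0$ on $V$ by (F1), and so $\eta=0$ on $S^2\setminus\{0\}$ by (F2).

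Near $0$, in the chart $\chi_s$, we have $D_u=\bar\partial$ and
$$d\ell_s(\xi)=\big(\xi(0),\ \partial_t\xi_1(0),\ \dots,\ \partial_t^{\,m_e-1}\xi_1(0)\big).$$
Every value of $d\ell_s$ is attained by a section $\xi$ that is a polynomial in $t$ near $0$. For such a section, $D_u\xi$ vanishes near the support of $\eta$. So (2) gives $\mu=0$. Then (2) says that $D_u^*\eta=0$ on all of $S^2$. Thus $\eta$ is smooth, and hence zero. This proves the claim.

Fix a perturbed path as in the claim. Let $G$ be the group of Möbius transformations fixing $0$. It is a connected complex Lie group of real dimension $4$, and it acts freely on each $Z_e$. For $e<d$ we have $\dim Z_e=3$, so $Z_e$ is empty. Since any point of $S^2$ can be moved to $0$, we conclude:

> $(*)$ For all $s\in[0,1]$, a simple $J_s$-sphere of degree $e<d$ has contact order at most $3e-1$ at every preimage of $p$.

Also $\dim Z_d=5$. So $Z_d/G$ is a one-dimensional manifold, and its boundary is its part over $s=0$.

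### Step 3. Compactness

*The manifold $Z_d/G$ is compact.*

Let $(s_\nu,u_\nu)\in Z_d$. Pass to a subsequence such that $s_\nu\to s$, the $u_\nu$ converge to $u:\Sigma\to X$ as in (F3), and $\sigma_\nu(0)\to y\in\Sigma$. Then $u(y)=p$.

Let $v_1,\dots,v_N$ be the nonconstant components of $u$. Say that $v_i$ is a $k_i$-fold cover of a simple sphere of degree $e_i$, so that $\sum k_ie_i=d$.

Let $K$ be the connected component of $u^{-1}(p)$ containing $y$. It is a point or a connected union of constant components. Since $\Sigma$ is a tree, the domain of each $v_i$ meets $K$ in at most one point. Call this point $y_i$, and let $I$ be the set of indices for which it exists.

Suppose that $\sum k_i\ge2$. Then every $e_i<d$, and $(*)$ gives
$$\sum_{i\in I}\operatorname{ord}_{y_i}(f_s\circ v_i)\ \le\ \sum_{i=1}^Nk_i(3e_i-1)\ =\ 3d-\sum_{i=1}^N k_i\ \le\ 3d-2. \tag{4}$$
In particular these orders are finite.

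For $i\in I$ choose a small closed disc $\Delta_i$ around $y_i$ in the domain of $v_i$. We require that $v_i(\Delta_i)\subset U$, and that $\Delta_i\setminus\{y_i\}$ contain no node and no zero of $f_s\circ v_i$. Then $W=K\cup\bigcup_{i\in I}\Delta_i$ is a compact neighbourhood of $K$ in $\Sigma$.

For large $\nu$, the set $W_\nu=\sigma_\nu^{-1}(W)$ is a compact subsurface of $S^2$ that contains $0$ and is mapped into $U$ by $u_\nu$. Its boundary consists of the circles $\sigma_\nu^{-1}(\partial\Delta_i)$. By uniform convergence, the holomorphic function $f_{s_\nu}\circ u_\nu$ has winding number $\operatorname{ord}_{y_i}(f_s\circ v_i)$ along the $i$-th circle. By the argument principle and (4), it has at most $3d-2$ zeros in $W_\nu$, counted with multiplicity. But it vanishes to order at least $3d-1$ at $0$, a contradiction.

Hence $\sum k_i=1$. By (F3), there are Möbius maps $g_\nu$ such that $u_\nu\circ g_\nu$ converges smoothly to a simple $J_s$-sphere of degree $d$. After passing to a subsequence and composing with a convergent sequence of rotations, we may assume that $g_\nu(0)=0$. The limit then satisfies $\ell_s=0$, so it lies in $Z_d$. This proves compactness.

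### Step 4. Signs

By Step 2 and (F2), $Z_d$ is a regular level set of $(s,u)\mapsto\ell_s(u)$ in an oriented manifold. So $Z_d$ is oriented, and so is its quotient by the connected complex group $G$.

At $s=0$ the space of spheres is a complex manifold, the map $\ell_0$ is a holomorphic submersion along its zero set by Lemma 5(b), and $G$ acts holomorphically. All the orientations involved are therefore the complex ones, up to one universal sign. Hence all boundary points of $Z_d/G$ have the same sign.

There is at least one boundary point, by Step 1. But the signed count of boundary points of a compact oriented one-manifold is zero. This contradiction proves Proposition 3, and with it Theorems 2 and 1. ∎
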